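\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sh}[1]{\left[\!\left[ #1\right]\!\right]}

\begin{document}

\title{Minimal entropy production for a given nonequilibrium Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadhichi and Kroy have shown that the nonequilibrium Hamiltonian in Graham's form of a Langevin equation, i.e., the negative logarithm of its steady state, may lose its time-reversal invariance, and that its odd part signals dissipation. Here we determine exactly how much dissipation a given nonequilibrium Hamiltonian enforces. We compute the infimum of the entropy production rate at given noise, over all noises, and over all Markovian dynamics that also include jumps. The noise may be multiplicative and degenerate, and the forces nonlinear. All three infima are explicit integrals over the level sets of the odd part. For a system with inertia, the last one bounds the entropy production rate by the single-time distribution of positions and velocities, without any knowledge of forces, friction or temperature. No better bound of this kind exists. For locally Maxwellian states, it measures the variation of the Mach number along the streamlines.
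\end{abstract}

\maketitle

\section{Introduction}

Mesoscopic systems are routinely modelled by Markovian Langevin equations, in which random forces stand in for unresolved degrees of freedom. If such an equation has a steady state $P=e^{-\Phi}$, its drift can be generated from $\Phi$ by a symmetric and an antisymmetric coupling, as though $\Phi$ were a free energy \cite{Graham,Eyink}. Dadhichi and Kroy \cite{DK} call $\Phi$ the nonequilibrium Hamiltonian (NH) and asked how a driven system betrays itself in this form. They found that $\Phi$ may acquire a part $\Phi_a$ that is odd under time reversal $\T$, and that the ``reactive'' flux may have the wrong parity. For additive noise and a constant antisymmetric coupling, they expressed the entropy production rate $\sigma$ through the even and odd parts of the NH. Their conclusion that a nonzero $\Phi_a$ implies dissipation leads to a quantitative question. How much entropy must be produced to maintain a given $\Phi$?

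Several lines of work come close to it. The housekeeping entropy production with odd variables has been split into parts due to broken detailed balance and to the parity asymmetry of the steady state \cite{Spinney,LKP,Yeo}, and its sources have been classified geometrically \cite{OC}. These are identities for a given dynamics. The minimal cost of maintaining a state has been studied for a controller acting against a known relaxation \cite{Horowitz} and, recently, under locality constraints \cite{Gopal}. For underdamped motion, there are bounds in terms of the local mean velocity \cite{MG,Leighton,DechantUp} and of finer features of the phase-space density \cite{Ciampini,Guo}. They assume linear friction and thermal white noise, and their time scale is set by the friction coefficient. Some input of this kind may seem unavoidable, since $\sigma$ is a rate and $\Phi$ is static. But inertia supplies a clock of its own, through the relation $\dot x=v$.

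Here we use this observation to answer the question. More precisely, we obtain the following results:
\begin{itemize}
\item The infimum of $\sigma$ over all Langevin equations with a given NH and a given noise is found in closed form, Eq.~(\ref{sQ}).
\item So is the infimum over all noises, Eq.~(\ref{sL}). With inertia it is positive, unless certain fluxes determined by $\Phi$ all vanish.
\item Every Markovian steady state with $\dot x=v$, whose velocities may drift, diffuse and jump, obeys
\begin{equation}
\label{headline}
\sigma\ge\frac12\int dx\int_{-\infty}^{\infty}\! dc\,
\left|\partial_x\cdot\!\int dv\; v\,\big[P(x,v)-e^{c}P(x,-v)\big]_+\right| ,
\end{equation}
where $[a]_\pm=\max(\pm a,0)$ and $k_B=1$. For each NH, the right-hand side is the exact infimum.
\end{itemize}
The regularity assumptions are stated below. Two of our tools have well-known counterparts for even variables: the orthogonal projection of currents \cite{MN,DSI}, and the emergence of an $L^1$ transport cost when mobilities are optimized \cite{DechantW,VuSaito}. The integrals of $[P-e^cP']_+$ over two densities $P,P'$ are the ``hockey-stick'' divergences of information theory \cite{Sason}.

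In Sec.~\ref{sec:structure} we set up the equilibrium-like form, and in Sec.~\ref{sec:ep} we relate the entropy production to the level sets of $\Phi_a$. Section~\ref{sec:min} states the main theorem. It is evaluated for locally Maxwellian states in Sec.~\ref{sec:model} and checked on run-and-tumble particles in Sec.~\ref{sec:rtp}. The longer proofs are in the appendices.

\section{Equilibrium-like structure}
\label{sec:structure}

We divide the dynamical variables $\C=(y,z)$ into noise-free ones $y$, in a Euclidean space or on a torus, and noisy ones $z\in\mathbb R^d$. In It\^o convention,
\begin{equation}
\label{lang}
\dot y=u(\C),\qquad \dot z=b(\C)+g(\C)\xi,\qquad \av{\xi_i(t)\xi_j(t')}=2\delta_{ij}\delta(t-t'),
\end{equation}
with $Q=gg^T$ positive definite. Underdamped motion corresponds to $y=x$ and $z=u=v$. Oscillator chains with baths at their ends are also of this form, and $y$ may be absent altogether. We write $\nabla\equiv\partial_z$ throughout.

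Time reversal acts on $\C$ by a diagonal matrix $\epsilon$ with entries $\pm1$. For scalars, vectors and matrices we define
\begin{equation}
F^R(\C)=F(\epsilon\C),\qquad X^R(\C)=\epsilon X(\epsilon\C),\qquad Q^R(\C)=\epsilon Q(\epsilon\C)\epsilon ,
\end{equation}
using the appropriate block of $\epsilon$. We assume $u^R=-u$ and $Q^R=Q$. Otherwise forward and reversed paths can be told apart with certainty, by $\dot y$ or by their quadratic variation, and $\sigma=\infty$.

Let $P=e^{-\Phi}$ be a normalized steady state and $\av{\cdot}$ its average. The odd part of the NH measures the local evidence for the direction of time,
\begin{equation}
h\equiv\ln\frac{P}{P^R}=-2\Phi_a,\qquad \Phi_a=\tfrac12(\Phi-\Phi^R).
\end{equation}
Following Graham, we define the reactive flux $r$ by
\begin{equation}
\label{graham}
b=-Q\nabla\Phi+\nabla\cdot Q+r .
\end{equation}
It has a part $r_\rev=(r-r^R)/2$ with the parity required in equilibrium, and a part $r_\irr=(r+r^R)/2$ with the wrong one. Since $h$ is odd, $r_\rev\cdot\nabla h$ is even and $r_\irr\cdot\nabla h$ is odd. The stationary Fokker--Planck equation and its image under $\T$ read
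\begin{align}
s+\nabla\cdot[P(r_\rev+r_\irr)]&=0, & s&\equiv\partial_y\cdot(uP),\label{fp}\\
\bar s+\nabla\cdot[P^R(r_\rev-r_\irr)]&=0, & \bar s&\equiv\partial_y\cdot(uP^R)=-s^R.\label{fpR}
\end{align}
Graham's antisymmetric coupling $L^a$ represents the solutions of Eq.~(\ref{fp}) as $(u,r)=P^{-1}\partial_\C\cdot(PL^a)$.

We regard $\Phi$ and the kinematic law $u$ as given. The noise $Q$ can then be chosen freely, with $b$ following from Eq.~(\ref{graham}). The flux $r$ is constrained only by Eq.~(\ref{fp}). In particular, we may add
\begin{equation}
\label{gauge}
\delta r=P^{-1}\nabla\cdot F,
\end{equation}
with any smooth, compactly supported, antisymmetric $d\times d$ matrix $F(\C)$. This is a change of $L^a$.

\emph{Jumps:} To include collisions and tumbles, we also allow jumps $z\to z'$ at fixed $y$, with rate density $W(y,z,z')$. Their flux and its mirror image are
\begin{equation}
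J(y,z,z')=P(y,z)W(y,z,z'),\qquad \bar J(y,z,z')=J(\epsilon y,\epsilon z',\epsilon z).
\end{equation}
The right-hand sides of Eqs.~(\ref{fp}) and (\ref{fpR}) then become $\D J$ and $\D\bar J$, respectively, where $\D J(y,z)=\int dz'[J(y,z',z)-J(y,z,z')]$ is gain minus loss.

\emph{Regularity:} All dynamics considered are regular in the following sense. The functions $u,b,Q,\Phi$ are smooth, and $s$ and $J$ are integrable. The quantities $|u|$, $|b|$, ${\rm tr}\,Q$, $|r|$, $|h|$ and $(|r_\rev|+|r_\irr|)|\nabla h|$ have finite averages. These conditions serve to discard boundary terms. They also let us identify solutions of the stationary equation with stationary processes \cite{Trevisan,RXZ}. Uniqueness of the steady state is not needed.

\section{Entropy production}
\label{sec:ep}

As in Ref.~\cite{DK}, $\sigma$ is the Kullback--Leibler divergence per unit time between the stationary paths $\C_t$ and their reversals $\epsilon\C_{-t}$. We use two standard results. First, the reversed process is Markovian, with NH $\Phi^R$, noise $Q$, reactive flux $r_\rev-r_\irr$ and jump rates $\bar J/P^R$ \cite{HP,CL}. Its drift thus differs from $b$ by $2r_\irr+Q\nabla h$. Second, Girsanov's formula \cite{Leonard} then gives
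\begin{equation}
\label{girs}
\sigma=\av{\big|r_\irr+\tfrac12Q\nabla h\big|_Q^2}+I[J],\qquad
I[J]=\int\Big[J\ln\frac{J}{e^{h}\bar J}-J+e^{h}\bar J\Big]dy\,dz\,dz' ,
\end{equation}
where $|X|_Q^2=X\cdot Q^{-1}X$ and $h$ is taken at the starting point of the jump. For the rest of this section, $J=0$.

\emph{Level sets:} Fix $y$ and a regular value $c$ of $h(y,\cdot)$. We call a connected component $\Sh$ of the level set $\{z:h=c\}$ a sheet. It divides $\mathbb R^d$ into two sides. Let $\Omega_\Sh$ be the side into which the normal $n=\nabla h/|\nabla h|$ points, and define
\begin{equation}
\label{mw}
m_\Sh=\int_{\Omega_\Sh}(s-e^c\bar s)\,dz,\qquad
w_\Sh=\int_\Sh P\,\frac{\nabla h\cdot Q\nabla h}{|\nabla h|}\,dA .
\end{equation}
The flux $m_\Sh$ depends only on $\Phi$ and $u$. Now integrate Eqs.~(\ref{fp}) and (\ref{fpR}) over $\Omega_\Sh$, and subtract $e^c$ times the second from the first. Since $P=e^cP^R$ on $\Sh$, the unknown $r_\rev$ drops out, and
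\begin{equation}
\label{key}
m_\Sh=2\int_\Sh P\,r_\irr\cdot n\,dA .
\end{equation}
The NH therefore dictates how much wrong-parity flux crosses each sheet. The same argument for the whole region $\{h>c\}$ gives the total
\begin{equation}
\label{m}
m(y,c)\equiv\int_{h>c}(s-e^c\bar s)\,dz=\sum_\Sh m_\Sh .
\end{equation}
Because $P-e^cP^R$ vanishes on the boundary of this region, $m$ is a divergence,
\begin{equation}
\label{jc}
m=\partial_y\cdot j_c,\qquad j_c(y)=\int u\,[P-e^cP^R]_+\,dz,\qquad \int m\,dy=0 .
\end{equation}
Here $j_c$ is the current with which the noise-free motion carries the excess of $P$ over $e^cP^R$. A flux of proper parity moves $P$ and $P^R$ alike and cannot supply or remove this excess. Appendix~\ref{app:level} justifies the integrations.

We abbreviate $\sh{F_\Sh}\equiv\int dy\int dc\sum_\Sh F_\Sh$. The coarea formula then reads
\begin{equation}
\label{coarea}
\int F\,|\nabla h|\,d\C=\sh{\int_\Sh F\,dA}.
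\end{equation}
Equations (\ref{key})--(\ref{coarea}) give $\av{r_\irr\cdot\nabla h}=\frac12\int dc\int dy\,m=0$. The cross term in Eq.~(\ref{girs}) thus vanishes, and
\begin{equation}
\label{split}
\sigma=\av{\nabla\Phi_a\cdot Q\nabla\Phi_a}+\av{|r_\irr|_Q^2}.
\end{equation}
Splittings of this type go back to Refs.~\cite{LKP,Yeo}, and we claim no novelty for Eq.~(\ref{split}). In the model of Ref.~\cite{DK} with equal noise strengths and opposite parities, $r_\irr=-L^a\nabla\Phi_a$. Both terms are then proportional to $\av{|\nabla\Phi_a|^2}$. In general, the first term is fixed by $\Phi$ and $Q$, while the second depends on the forces. The problem is to find how small the second term can be made, and what remains when $Q$ is unknown as well.

\section{Minimal entropy production}
\label{sec:min}

\noindent\textbf{Theorem.} \emph{Fix $\Phi$ and $u$, and consider regular dynamics with steady state $e^{-\Phi}$.}

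\emph{(i) Every Langevin equation (\ref{lang}) with noise $Q$ satisfies}
\begin{equation}
\label{sQ}
\sigma\ge\sigma_Q\equiv\frac14\int dy\int dc\sum_\Sh\Big(w_\Sh+\frac{m_\Sh^2}{w_\Sh}\Big).
\end{equation}

\emph{(ii) Every Langevin equation, whatever its noise, satisfies}
\begin{equation}
\label{sL}
\sigma\ge\sigma_L\equiv\frac12\int dy\int dc\sum_\Sh|m_\Sh| .
\end{equation}

\emph{(iii) Every dynamics, with or without jumps, satisfies}
\begin{equation}
\label{sM}
\sigma\ge\sigma_M\equiv\frac12\int dy\int dc\;|\partial_y\cdot j_c| .
\end{equation}

\emph{Suppose moreover that $\Phi$ is the NH of at least one Langevin equation with $\sigma<\infty$. Then $\sigma_L$ and $\sigma_M$ are the infima of $\sigma$ in their classes. If that equation has noise $Q$, and $\nabla\Phi_a\neq0$ almost everywhere, then $\sigma_Q$ is the infimum in class (i). In each case the infimum is approached by modifying that equation on compact sets only.}

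\medskip
For an analytic NH, the condition on $\nabla\Phi_a$ excludes only the case $\nabla\Phi_a\equiv0$.

The first two inequalities follow quickly. By Eq.~(\ref{coarea}), the first term of Eq.~(\ref{split}) equals $\sh{w_\Sh}/4$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{key}) gives
\begin{equation}
\frac{m_\Sh^2}{4w_\Sh}\le\int_\Sh\frac{P\,|r_\irr|_Q^2}{|\nabla h|}\,dA .
\end{equation}
Summing over sheets proves Eq.~(\ref{sQ}), and $w+m^2/w\ge2|m|$ yields Eq.~(\ref{sL}). The harder statement is that Eq.~(\ref{key}) is the \emph{only} obstruction to lowering $\sigma$, which we prove in App.~\ref{app:langevin}. Inequality (\ref{sM}) is proved in App.~\ref{app:jumplower}, and its sharpness in App.~\ref{app:jumpupper}.

\emph{Weak versus strong noise:} The two terms of $\sigma_Q$ scale as $Q$ and $Q^{-1}$. Strong noise is costly because it erases the asymmetry $\Phi_a$, which must be restored. Weak noise is costly because the prescribed fluxes $m_\Sh$ then become very unlikely in the reversed process. This is why a bound survives when the noise is eliminated. If all variables are noisy, $s=0$ and the second cost is absent. Then $\sigma_L=0$, as expected, since the whole dynamics can be slowed down without changing $\Phi$.

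\emph{Diffusion versus jumps:} One has $\sigma_M\le\sigma_L\le\sigma_Q$. Jumps help only by connecting different sheets of one level set, so that opposite fluxes $m_\Sh$ can cancel. If the level sets are connected, $\sigma_M=\sigma_L$, and Langevin equations already saturate Eq.~(\ref{headline}).

\section{A solvable model}
\label{sec:model}

Consider $\dot x=v$ and a locally Maxwellian state. The positions have density $\rho(x)$, and at each $x$ the velocities are Gaussian with mean $a(x)$ and covariance $\Sigma(x)$. Stationarity requires $\partial_x\cdot(\rho a)=0$. We introduce the local Mach number $\kappa$ and its rate of change along the mean flow,
\begin{equation}
\kappa=(a\cdot\Sigma^{-1}a)^{1/2},\qquad \dot\kappa=a\cdot\partial_x\kappa .
\end{equation}
Points with $a=0$ do not contribute. Elsewhere $h=2\kappa\nu$ with $\nu=v\cdot\Sigma^{-1}a/\kappa$, so each level set is a single hyperplane. At given $x$, the variable $\nu$ is Gaussian with unit variance. Its mean is $\kappa$ under $P$ and $-\kappa$ under $P^R$. Under both, the mean of $v$ at given $\nu$ is $\nu a/\kappa$.

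Let $N$ be the standard normal density, $\bar N$ its upper tail, and $\nu_c=c/2\kappa$. Using $N(\nu_c-\kappa)=e^cN(\nu_c+\kappa)$, we find
\begin{equation}
j_c=\rho\,\frac{a}{\kappa}\int_{\nu_c}^\infty\nu\,[N(\nu-\kappa)-e^cN(\nu+\kappa)]\,d\nu
=\rho a\,[\bar N(\nu_c-\kappa)+e^c\bar N(\nu_c+\kappa)].
\end{equation}
The divergence acts only on $\kappa$. For a velocity-independent noise, and with $q=a\cdot\Sigma^{-1}Q\Sigma^{-1}a$, this gives
\begin{equation}
m=\frac{2\rho\,\dot\kappa\,\nu_c}{\kappa}\,N(\nu_c-\kappa),\qquad
w=\frac{2\rho\,q}{\kappa}\,N(\nu_c-\kappa).
\end{equation}
Integrating with $dc=2\kappa\,d\nu_c$, we obtain
\begin{align}
\sigma_Q&=\av{q+(1+\kappa^2)\,\dot\kappa^2/q},\label{gQ}\\
\sigma_L=\sigma_M&=2\av{|\dot\kappa|\Big(\sqrt{2/\pi}\,e^{-\kappa^2/2}+\kappa\,{\rm erf}(\kappa/\sqrt2)\Big)}.\label{gM}
\end{align}
Dissipation is thus unavoidable precisely when the Mach number varies along the streamlines. A rigidly rotating isotropic cloud has $\Phi_a\ne0$ but $\dot\kappa=0$. It produces entropy for every noise, as anticipated in Ref.~\cite{DK}, yet it can be maintained at an arbitrarily small cost.

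\emph{Two heat baths:} The bounds are informative also for ordinary, unoptimized dynamics. Take the inertial Brownian gyrator \cite{Filliger,Mancois},
\begin{equation}
\dot v_i=-k_ix_i-\gamma v_i+(g\xi)_i,\qquad k_{1,2}=k\pm\mu,\qquad
Q=\gamma\begin{pmatrix}T&\delta T\\ \delta T&T\end{pmatrix},
\end{equation}
with $0<\mu<k$. Baths at temperatures $T\pm\delta T$ act along the two diagonals. The stationary second moments are $\av{v_i^2}=k_i\av{x_i^2}=T$, $\av{x_iv_i}=0$, $\av{v_1v_2}=k\av{x_1x_2}=k\gamma\ell/\mu$, and
\begin{equation}
\av{x_1v_2}=-\av{x_2v_1}=\ell=\frac{\gamma\mu\,\delta T}{\gamma^2k+\mu^2}.
\end{equation}
The heat current is $\gamma(\delta T-\av{v_1v_2})=\mu\ell$, so that $\sigma=2\mu\ell\,\delta T/[T^2-(\delta T)^2]$.

To leading order in $\delta T$, we have $\Sigma=T\mathbf 1$ and $a=(\ell/T)(-k_2x_2,\,k_1x_1)$. Hence $q=\gamma|a|^2/T$ and $\dot\kappa=\ell\mu|a|\sin(2\vartheta)/T^{3/2}$, where $\vartheta$ is the polar angle of $a$. For $\mu\ll k$, the vector $a$ is an isotropic Gaussian with variance $\ell^2k/T$ per component. To leading order in $\delta T/T$ and $\mu/k$, Eqs.~(\ref{gQ}) and (\ref{gM}) then give
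\begin{equation}
\frac{\av{\nabla\Phi_a\cdot Q\nabla\Phi_a}}{\sigma}=\frac{\gamma^2k}{\gamma^2k+\mu^2},\qquad
\frac{\sigma_Q}{\sigma}=\frac{\gamma^2k+\mu^2/4}{\gamma^2k+\mu^2},\qquad
\frac{\sigma_M}{\sigma}=\frac2\pi\,\frac{\gamma\mu\sqrt k}{\gamma^2k+\mu^2}.
\end{equation}
The first term of Eq.~(\ref{split}) captures a vanishing fraction of $\sigma$ at weak friction, whereas $\sigma_Q$ retains a quarter. At $\gamma=\mu/\sqrt k$, the snapshot alone certifies the fraction $1/\pi$ of the true dissipation.

\section{Run-and-tumble particles (RTP)}
\label{sec:rtp}

An RTP on a ring, with odd velocity $v=\pm1$, offers an elementary check of Eq.~(\ref{sM}), with sums replacing the $z$ integrals. The two densities differ by a constant current, $P_+-P_-=j>0$, and hence share the derivative $P'$. We have $h=\pm h_0$ with $h_0=\ln(P_+/P_-)$. Equation~(\ref{m}) gives $m=(1-e^c)P'$ for $|c|<h_0$ and zero otherwise, so that
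\begin{equation}
\label{rtp}
\sigma_M=\int|P'|(\cosh h_0-1)\,dx=\frac j2\int|h_0'|\,dx .
\end{equation}

Here one can also minimize directly. Let $J_\pm$ be the flux of tumbles out of the state $\pm$. Stationarity demands $J_--J_+=P'$. A tumble is its own mirror image, and Eq.~(\ref{girs}) becomes
\begin{equation}
\label{f}
\sigma=\int[J_+f(h_0)+J_-f(-h_0)]\,dx,\qquad f(\theta)\equiv e^\theta-1-\theta\ge0 .
\end{equation}
The minimum is at $J_\pm=[P']_\mp$. It differs from Eq.~(\ref{rtp}) by $\int P'(h_0-\sinh h_0)\,dx$. This integral vanishes on the ring, because $h_0$ is a function of $P_-$.

\section{Conclusion}

We have determined the least entropy production compatible with a given NH, for three natural classes of dynamics. It is governed by the fluxes that the noise-free motion forces through the level sets of $\Phi_a$. The observation that an odd part of the NH signals dissipation \cite{DK} thereby becomes a sharp inequality. A stronger bound must use information beyond $\Phi$ and $u$, or beyond $\Phi$, $u$ and $Q$ in case (i).

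The result has three limitations. The NH must be that of the complete Markovian state, and we make no claim for marginal distributions. The infima need not be attained. Finally, the near-optimal dynamics generally involve velocity-dependent forces and noise, for which $\sigma$ measures path irreversibility and need not equal heat divided by temperature. For thermal baths and position-dependent forces the two agree \cite{Spinney}, and our inequalities bound the thermodynamic dissipation.

\appendix

\section{Properties of the level sets}
\label{app:level}

For each $y$, almost every $c$ is a regular value by Sard's theorem. The sheets are then countably many closed, connected hypersurfaces, or points if $d=1$. Each has two sides by the Jordan--Brouwer theorem. The open set $U=\{\nabla h\ne0\}$ is covered by countably many product charts with coordinates $(y,h,z_\parallel)$. Two level patches lie on the same sheet exactly when a finite chain of overlapping patches joins them. Sums over sheets are therefore measurable in $(y,c)$.

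To apply the divergence theorem on an unbounded region, insert a cutoff at $|z|\sim\Lambda$ with gradient of order $1/\Lambda$. For almost every $y$, the functions $s$, $\bar s$, $Pr$ and $(Pr)^R$ are integrable in $z$, so the terms with the gradient of the cutoff vanish as $\Lambda\to\infty$. The surface integrals converge absolutely for almost every $(y,c)$, by regularity and Eq.~(\ref{coarea}). This proves Eqs.~(\ref{key}) and (\ref{m}).

Equation~(\ref{jc}) follows from the chain rule $\partial_y\cdot(u[F]_+)=\mathbf 1_{F>0}\,\partial_y\cdot(uF)$, applied to $F=P-e^cP^R$. Both $j_c$ and its weak divergence $m$ are integrable in $y$, whence $\int m\,dy=0$. Equation~(\ref{jc}) holds also in the presence of jumps.

Time reversal maps a sheet $\Sh$ at $(y,c)$ to a sheet $\epsilon\Sh$ at $(\epsilon y,-c)$. Since $r_\irr\cdot n$ is odd, Eq.~(\ref{key}) implies
\begin{equation}
\label{mirror}
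m_{\epsilon\Sh}=-e^{-c}m_\Sh .
\end{equation}

\medskip\noindent\textbf{Lemma.} \emph{Let $\omega$ be a locally integrable vector field with $\int\omega\cdot(\nabla\cdot F)\,d\C=0$ for all $F$ as in Eq.~(\ref{gauge}). If $\omega=\alpha\nabla h$ on $U$, then, for almost every $(y,c)$, $\alpha$ equals a constant $\alpha_\Sh$ almost everywhere on each sheet.}

\emph{Proof.} The hypothesis says that $\nabla\wedge\omega=0$ as a distribution. On $U$ this reads $\nabla\alpha\wedge\nabla h=0$. In each product chart, $\alpha$ is thus independent of $z_\parallel$. By Fubini's theorem, for almost every $(y,c)$ it is constant on the level patches of all the countably many charts. The constants agree on overlaps, and sheets are connected. \hfill$\square$

\section{Optimal Langevin equations}
\label{app:langevin}

We start from a Langevin equation $(Q,r)$ with $\sigma<\infty$. Changes of $r$ by Eq.~(\ref{gauge}), and smooth $\T$-symmetric changes of $Q$ on compact sets, preserve stationarity, regularity and the finiteness of $\sigma$.

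\emph{Given noise:} By Eq.~(\ref{split}), we have to minimize $\|r_\irr+\delta r_\irr\|^2$ in the Hilbert space with norm $\|X\|^2=\av{|X|_Q^2}$. The infimum is $\|X\|^2$, where $X$ is the projection of $r_\irr$ onto the orthogonal complement of all $\delta r_\irr$. As a limit of fields $r_\irr+\delta r_\irr$, it obeys $X^R=X$, and so does $\lambda=Q^{-1}X$. Orthogonality means
\begin{equation}
0=\av{\lambda\cdot\delta r_\irr}=\tfrac12\int(P+P^R)\,\lambda\cdot\delta r\,d\C
=\tfrac12\int\omega\cdot(\nabla\cdot F)\,d\C,\qquad \omega\equiv(1+e^{-h})\lambda .
\end{equation}
So $\omega$ is curl-free in $z$, and hence so is $\omega^R=e^h\omega$. Comparing the two curls gives $\nabla h\wedge\omega=0$.

By assumption $U$ has full measure. The Lemma then shows that $\lambda=\alpha\nabla h$, with $\alpha$ constant on sheets. Equations (\ref{mw}), (\ref{key}) and (\ref{coarea}) give two expressions for the norm,
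\begin{equation}
\|X\|^2=\av{\lambda\cdot Q\lambda}=\sh{\alpha_\Sh^2w_\Sh},\qquad
\|X\|^2=\av{\lambda\cdot r_\irr}=\tfrac12\sh{\alpha_\Sh m_\Sh}.
\end{equation}
By the Cauchy--Schwarz inequality, $\|X\|^2\le\sh{m_\Sh^2/4w_\Sh}$. This matches the lower bound, so $\inf\sigma=\sigma_Q$.

\emph{Arbitrary noise:} We first optimize $Q$ at fixed $r$. The integrand of Eq.~(\ref{split}),
\begin{equation}
\label{e}
e(Q)=\tfrac14\nabla h\cdot Q\nabla h+r_\irr\cdot Q^{-1}r_\irr ,
\end{equation}
is convex in $Q$. For $\delta>0$, consider the smooth, $\T$-symmetric noise
\begin{equation}
Q_\delta=\frac{2\,r_\irr r_\irr^T}{A_\delta}+\delta\,\mathbf 1,\qquad A_\delta=\sqrt{(r_\irr\cdot\nabla h)^2+\delta^2}.
\end{equation}
It satisfies $e(Q_\delta)\le A_\delta+\delta|\nabla h|^2/4$. Let $0\le\zeta\le1$ be a smooth, even, compactly supported cutoff. For the noise $\zeta Q_\delta+(1-\zeta)Q$, convexity gives $\sigma\le\av{\zeta e(Q_\delta)}+\av{(1-\zeta)e(Q)}$. Letting first $\delta\to0$ and then $\zeta\uparrow1$, we obtain
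\begin{equation}
\label{L1}
\inf_Q\sigma\le\av{|r_\irr\cdot\nabla h|}.
\end{equation}

It remains to minimize the right-hand side over the changes (\ref{gauge}). This is the distance to a subspace in $L^1(P)$. By the Hahn--Banach theorem, it equals $\av{\beta\,r_\irr\cdot\nabla h}$ for some function $|\beta|\le1$ with $\av{\beta\,\delta r_\irr\cdot\nabla h}=0$ for all $F$.

Write the odd part of $P\beta$ as $P\alpha$, so that $\alpha=(\beta-e^{-h}\beta^R)/2$ and $|\alpha|\le(1+e^{-h})/2$. Since $\delta r_\irr\cdot\nabla h$ is the odd part of $\delta r\cdot\nabla h$, the condition on $\beta$ becomes $\int\alpha\nabla h\cdot(\nabla\cdot F)\,d\C=0$. By the Lemma, $\alpha$ is constant on sheets. Therefore
\begin{equation}
\av{\beta\,r_\irr\cdot\nabla h}=\av{\alpha\,r_\irr\cdot\nabla h}=\tfrac12\sh{\alpha_\Sh m_\Sh}
\le\tfrac14\sh{(1+e^{-c})|m_\Sh|}=\sigma_L ,
\end{equation}
where the last step uses Eq.~(\ref{mirror}). With Eq.~(\ref{L1}), this proves $\inf\sigma=\sigma_L$.

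\section{Lower bound in the presence of jumps}
\label{app:jumplower}

Fix $y$ and a number $\Lambda>0$. Let $\chi(c)=1$ if $m(y,c)>0$ and $|c|<\Lambda$, and $\chi(c)=0$ otherwise. Define the bounded test functions
\begin{equation}
\varphi=G(h),\quad G(c)=\int_{-\infty}^c\chi(c')\,dc',\qquad
\psi=\int_{-\infty}^he^{c}\chi(c)\,dc .
\end{equation}
By the definition of $m$ in Eq.~(\ref{m}), $\int(\varphi s-\psi\bar s)\,dz=\int\chi m\,dc$.

We write $\Delta\varphi=\varphi(z')-\varphi(z)$ and $h'=h(y,z')$. Multiply the two stationary equations, including their jump terms, by $\varphi$ and $\psi$, and integrate by parts. Since $P^R\nabla\psi=P\nabla\varphi$, the flux $r_\rev$ cancels in the difference, and
\begin{equation}
\label{weak}
\int\chi m\,dc=2\int P\chi(h)\,r_\irr\cdot\nabla h\,dz+\int(J\Delta\varphi-\bar J\Delta\psi)\,dz\,dz' .
\end{equation}
We compare the two integrands pointwise with those of Eq.~(\ref{girs}). For the first,
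\begin{equation}
\big|r_\irr+\tfrac12Q\nabla h\big|_Q^2\ge2\,[r_\irr\cdot\nabla h]_+\ge2\chi(h)\,r_\irr\cdot\nabla h .
\end{equation}
For the second, the inequality $A\ln(A/B)-A+B\ge A\theta-B(e^\theta-1)$, valid for all real $\theta$, gives
\begin{equation}
J\ln\frac{J}{e^h\bar J}-J+e^h\bar J\ge J\Delta\varphi-\bar Je^h(e^{\Delta\varphi}-1)\ge J\Delta\varphi-\bar J\Delta\psi .
\end{equation}
The last step follows from
\begin{equation}
\Delta\psi-e^h(e^{\Delta\varphi}-1)=\int_h^{h'}\chi(c)\big[e^c-e^{h+G(c)-G(h)}\big]dc\ge0 .
\end{equation}
Indeed, because $0\le G'\le1$, the bracket is nonnegative for $c>h$ and nonpositive for $c<h$.

Integrating Eq.~(\ref{weak}) over $y$ and letting $\Lambda\to\infty$ gives $\sigma\ge\int dy\,dc\,[m]_+$. This equals $\sigma_M$, since $\int m\,dy=0$ for every $c$.

\section{Optimal jump dynamics}
\label{app:jumpupper}

\emph{Reduction to a compact set:} Start again from a Langevin equation $(Q,r)$ with $\sigma<\infty$. Take a cutoff $\zeta$ as above, supported in the interior of a $\T$-invariant compact set $K=K_y\times K_z$, where $K_z$ is a ball. Replace $r$ by $(1-\zeta)r$ and $Q$ by $(1-\zeta)Q+\zeta\delta\,\mathbf 1$. Then $P$ remains stationary if we add jumps with
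\begin{equation}
\D J=t_\zeta\equiv-\nabla\cdot(\zeta Pr).
\end{equation}
The new noise is at least $(1-\zeta)Q$. With $e$ from Eq.~(\ref{e}), the first term of Eq.~(\ref{girs}) is therefore at most $2\av{(1-\zeta)e(Q)}+\delta\av{\zeta|\nabla h|^2}/2$. This tends to zero as $\delta\to0$ and then $\zeta\uparrow1$.

For any bounded function $t$ on $K$ with $\int t\,dz=0$, define
\begin{equation}
V(t)=\inf\{I[J]:\ J\ge0\text{ bounded on }K_y\times K_z\times K_z,\ \D J=t\}.
\end{equation}
Such fluxes have bounded rates $W=J/P$. It suffices to show that $\limsup V(t_\zeta)\le\sigma_M$ as $\zeta\uparrow1$. Below, $C$ denotes constants that depend on the maximum of $|h|$ on $K$.

\emph{Duality:} The integrand of $I$ is nonnegative, jointly convex and homogeneous of degree one in $(J,\bar J)$. Hence $V$ is nonnegative and sublinear.

It is also bounded. The flux $J_0=([t(y,z')]_++[t(y,z)]_-)/|K_z|$ has $\D J_0=t$ and total weight $\|t\|_1$. Let $S$ be the sum of $J_0$, its transpose in $(z,z')$, and the mirror images of these two. Then $\D S=0$ and $\bar S=S$. For $J=J_0+S$, both $J$ and $\bar J$ lie between $S$ and $2S$. Thus $V(t)\le C\int S=4C\|t\|_1$.

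By the Hahn--Banach theorem, there is a linear functional below $V$ that agrees with $V$ at $t_\zeta$. It is continuous in $L^1$, and so is represented by a bounded function $\varphi$ on $K$:
\begin{equation}
\label{HB}
V(t_\zeta)=\int\varphi\,t_\zeta\,d\C,\qquad
\int J\Delta\varphi=\int\varphi\,\D J\le I[J]\quad\text{for all bounded }J\ge0 .
\end{equation}

\emph{Form of the dual function:} Take $J=e^\theta\mathbf 1_E+\mathbf 1_{\bar E}$, where $E$ is any measurable set of jumps and $\bar E$ is its mirror image. Subadditivity of the integrand of $I$ gives $I[J]\le\int_E[e^\theta f(h-\theta)+f(\theta-h')]$, with $f$ from Eq.~(\ref{f}). Since $E$ is arbitrary,
\begin{equation}
\label{pair}
e^\theta\Delta\varphi-\Delta\varphi^R\le e^\theta f(h-\theta)+f(\theta-h')
\end{equation}
for almost every $(y,z,z')$. This holds simultaneously for all rational $\theta$, and hence for all real $\theta$. Adding the same inequality with $z$ and $z'$ exchanged, and with a parameter $\theta'$, yields
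\begin{equation}
\label{pair2}
(e^\theta-e^{\theta'})\Delta\varphi\le e^\theta f(h-\theta)+f(\theta-h')+e^{\theta'}f(h'-\theta')+f(\theta'-h).
\end{equation}

The choices $\theta'=h$ and $\theta=h\pm\eta$, with $0<\eta\le1$, give $\eta|\Delta\varphi|\le C(\eta^2+|\Delta h|^2)$. Taking $\eta=\min(|\Delta h|,1)$, or $\eta\to0$ if $\Delta h=0$, we get $|\Delta\varphi|\le C|\Delta h|$. By reflection, the same holds for $\varphi^R$. For almost every $y$, we therefore have $\varphi=G(h)$ and $\varphi^R=\hat G(h)$ almost everywhere, with Lipschitz functions $G$ and $\hat G$ on the interval $h(y,K_z)$.

By continuity, Eqs.~(\ref{pair}) and (\ref{pair2}) hold for all values $h=c$ and $h'=c'$ in this interval. Let $c'\to c$ at a point where $G$ and $\hat G$ are differentiable, and use $f(\theta)=\theta^2/2+O(\theta^3)$. Equation~(\ref{pair}) with $\theta=c$, approached from both sides, gives the equality below. Equation~(\ref{pair2}) with $(\theta,\theta')=(c,c')$ and $(c',c)$ gives the two inequalities:
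\begin{equation}
\label{G}
\hat G'(c)=e^cG'(c),\qquad -e^{-c}\le G'(c)\le1 .
\end{equation}

\emph{Evaluation:} The equality in Eq.~(\ref{G}) says that $(P\nabla\varphi)^R=P\nabla\varphi$. Consequently $r_\rev$ does not contribute to $\int\varphi\,t_\zeta\,d\C=\int\zeta P\,r\cdot\nabla\varphi\,d\C$. By Eq.~(\ref{coarea}),
\begin{equation}
V(t_\zeta)=\frac12\int dy\,dc\;G'\,m_\zeta,\qquad
m_\zeta(y,c)\equiv2\int_{h=c}\zeta P\,r_\irr\cdot n\,dA .
\end{equation}
As in Eq.~(\ref{mirror}), $m_\zeta(\epsilon y,-c)=-e^{-c}m_\zeta(y,c)$. The inequalities in Eq.~(\ref{G}) thus imply
\begin{equation}
V(t_\zeta)\le\frac12\int dy\,dc\,\big([m_\zeta]_++e^{-c}[m_\zeta]_-\big)=\int dy\,dc\,[m_\zeta]_+ .
\end{equation}
Finally, $\|m_\zeta-m\|_1\le2\av{(1-\zeta)|r_\irr\cdot\nabla h|}\to0$ as $\zeta\uparrow1$. The right-hand side therefore tends to $\sigma_M$, which completes the proof of the theorem.

\end{document}
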